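# A short proof of the monotonicity of hyperbolic projections of holomorphic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christodoulou and Zarvalis proved that the hyperbolic projections of an orbit of a hyperbolic self-map of the disc, onto any curve landing at the Denjoy–Wolff point with a non-tangential slope, eventually move strictly away from every base point. We give a proof of about one page, using only the Schwarz–Pick lemma and the formula for the hyperbolic distance. It also gives the limit of the increments and extends to curves whose slope oscillates slightly.

## 1. The theorem and what is new

Let $d_{\mathbb D}$ be the distance on the unit disc $\mathbb D$ induced by $|d\zeta|/(1-|\zeta|^2)$. A holomorphic map $f\colon\mathbb D\to\mathbb D$ with Denjoy–Wolff point $\tau\in\partial\mathbb D$ is *hyperbolic* if its angular derivative

$$f'(\tau)=\angle\lim_{\zeta\to\tau}\frac{\tau-f(\zeta)}{\tau-\zeta}$$

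lies in $(0,1)$. A *projection* of a point onto a curve is any point of the curve at least hyperbolic distance from it. Curves are only assumed to be continuous, and projections need not be unique.

**Theorem.** *Let $f\colon\mathbb D\to\mathbb D$ be hyperbolic with Denjoy–Wolff point $\tau$. Let $\gamma\colon[0,\infty)\to\mathbb D$ be a curve such that*

$$\gamma(t)\to\tau\quad\text{and}\quad\arg(1-\bar\tau\gamma(t))\to\theta\in(-\tfrac\pi2,\tfrac\pi2)\qquad(t\to\infty).$$

*Fix $z,w\in\mathbb D$, and let $p_n$ be any projection of $f^n(z)$ onto $\gamma$. Then*

$$\lim_{n\to\infty}\big(d_{\mathbb D}(w,p_{n+1})-d_{\mathbb D}(w,p_n)\big)=\frac12\log\frac1{f'(\tau)}>0.$$

*In particular, the sequence $d_{\mathbb D}(w,p_n)$ is eventually strictly increasing.*

### Previous work

The last assertion is the main theorem of Christodoulou and Zarvalis [4, Theorem 1.1]. It is a discrete counterpart of the theorem of Betsakos and Karamanlis [1] that the orthogonal speed of a non-elliptic semigroup, introduced by Bracci [2], is strictly increasing.

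The proof in [4] is the only one I know. All numbering and comparisons below refer to the arXiv version of that paper. Its proof rests on ten auxiliary statements and has three stages.

1. The projections tend to $\tau$, by an argument in which discs converge to a horodisc (Lemmas 4.1 and 4.2).
2. In the half-plane model, they are asymptotic to the projections onto a straight ray. This uses hyperbolic sectors, triangle inequalities and a subsequence argument (Lemmas 2.4–2.6 and 4.3, Theorem 4.4).
3. Distances along the ray are compared with distances along a geodesic, and then with the steps of the orbit (Lemmas 2.6, 2.7 and 5.1). This stage quotes the facts that the orbit has a limiting slope and a positive limiting step (Theorem 2.3).

### What is new

The main contribution is the proof in Section 3.

- A single elementary inequality, (5) below, replaces the first two stages. Its right side is bounded, which forces the projections to the boundary. This in turn makes the right side small, which locates the projections.
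- The third stage is replaced by reading the distance to $w$ directly from the distance formula. No auxiliary ray or geodesic is needed.
- Neither the limiting slope of the orbit nor its limiting step is used, and none of the ten auxiliary statements is assumed.

Two ingredients are not new. The idea of comparing a projection with a point of the curve having the same modulus as the projected point comes from the proof of [4, Theorem 4.4], where the conclusion of our Step 2 also appears. The conclusion of our Step 1 is classical and goes back to Valiron [5]; see also [3]. We include a version of the standard argument so that nothing is hidden in a citation.

The value of the limit in the Theorem is not stated in [4], although it could be extracted from the argument there. Section 4, which is not needed for the Theorem, recovers the companion results of [4] and answers its closing question about curves without a limiting slope.

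## 2. The half-plane

Let $\mathbb H=\{u:\operatorname{Re}u>0\}$, with hyperbolic distance $d$. Arguments of points of $\mathbb H$ are taken in $(-\frac\pi2,\frac\pi2)$, and $A\sim B$ means $A/B\to1$.

The map $T(\zeta)=(\tau+\zeta)/(\tau-\zeta)$ is an isometry of $\mathbb D$ onto $\mathbb H$, and $T(\zeta)+1=2/(1-\bar\tau\zeta)$. Put

$$F=T\circ f\circ T^{-1},\qquad \Gamma=T(\gamma([0,\infty))),\qquad \lambda=1/f'(\tau)>1,\qquad\sigma=-\theta.$$

For $u=T(\zeta)$ we have $(F(u)+1)/(u+1)=(\tau-\zeta)/(\tau-f(\zeta))$. The hypotheses therefore become

$$F(u)/u\to\lambda\quad\text{as }u\to\infty\text{ with }|u|/\operatorname{Re}u\text{ bounded},\tag{1}$$

$$\Gamma\text{ is connected and unbounded, and }\arg u\to\sigma\text{ as }u\to\infty\text{ in }\Gamma.\tag{2}$$

For (2), note that $T\circ\gamma$ is bounded on bounded intervals, so points of $\Gamma$ can tend to $\infty$ only if their parameters do. We keep the names $z,w,p_n$ for the images of these points under $T$, and write $z_n=F^n(z)$.

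We use the standard formula $\tanh d(a,b)=|a-b|/|a+\bar b|$. Since $|a+\bar b|^2-|a-b|^2=4\operatorname{Re}a\operatorname{Re}b$, it gives, for $a=re^{i\alpha}$ and $b=se^{i\beta}$,

$$S(a,b):=4\sinh^2d(a,b)=\frac{|a-b|^2}{\operatorname{Re}a\,\operatorname{Re}b}=\frac{\frac sr+\frac rs-2\cos(\alpha-\beta)}{\cos\alpha\,\cos\beta}.\tag{3}$$

The last equality is the Euclidean law of cosines. As $S$ is an increasing function of $d$, projections minimise $S$, and the Schwarz–Pick lemma says that $S(F(a),F(b))\le S(a,b)$.

## 3. Proof of the Theorem

**Step 1: $z_n\to\infty$ and $z_{n+1}/z_n\to\lambda$.**

Divide the inequality $S(F(a),F(x))\le S(a,x)$ by $x>0$ and let $x\to+\infty$. By (1) and (3) we obtain $\lambda/\operatorname{Re}F(a)\le1/\operatorname{Re}a$, which is Julia's inequality. Thus $x_n=\operatorname{Re}z_n$ satisfies $x_{n+1}\ge\lambda x_n$, and $x_n\to\infty$.

By Schwarz–Pick again, $S(z_n,z_{n+1})\le C^2$, where $C=S(z_0,z_1)^{1/2}$. Hence

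$$|z_{n+1}-z_n|\le C\sqrt{x_nx_{n+1}}\le Cx_{n+1}\le K(x_{n+1}-x_n),\qquad K=\frac{C\lambda}{\lambda-1}.$$

Summing gives $|z_n|\le|z_0|+Kx_n$. So $|z_n|/x_n$ is bounded, and (1) yields $z_{n+1}/z_n\to\lambda$.

**Step 2: $|p_n|\sim|z_n|$ and $\arg p_n\to\sigma$.**

Write $z_n=r_ne^{i\alpha_n}$ and $p_n=\rho_nr_ne^{i\beta_n}$, with $r_n,\rho_n>0$. By (2), for large $n$ the set $\Gamma$ contains a point $q_n=r_ne^{i\varphi_n}$ of modulus $r_n$, and $\varphi_n\to\sigma$.

Since $p_n$ is a projection, $S(z_n,p_n)\le S(z_n,q_n)$. By (3), this says that

$$\rho_n+\frac1{\rho_n}-2\cos(\alpha_n-\beta_n)\le\frac{\cos\beta_n}{\cos\varphi_n}\big(2-2\cos(\alpha_n-\varphi_n)\big).\tag{4}$$

Rearranging, and using that the cosine is $1$-Lipschitz, we get

$$
\begin{aligned}
0\le\rho_n+\frac1{\rho_n}-2
&\le2\big(\cos(\alpha_n-\beta_n)-\cos(\alpha_n-\varphi_n)\big)
+\frac{\cos\beta_n-\cos\varphi_n}{\cos\varphi_n}\big(2-2\cos(\alpha_n-\varphi_n)\big)\\
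&\le\frac{6\,|\beta_n-\varphi_n|}{\cos\varphi_n}.
\end{aligned}\tag{5}
$$

The last expression is bounded, because $|\beta_n-\varphi_n|<\pi$ and $\cos\varphi_n\to\cos\sigma>0$. So $1/\rho_n$ is bounded, and $|p_n|=\rho_nr_n\to\infty$. Now (2) gives $\beta_n\to\sigma$. The last expression in (5) therefore tends to $0$, and so $\rho_n\to1$.

**Step 3: conclusion.**

The quantity $S=e^{2d}-2+e^{-2d}$ differs from $e^{2d}$ by at most $2$. So (3) gives

$$e^{2d(w,u)}\sim\frac{|u|^2}{\operatorname{Re}w\,\operatorname{Re}u}=\frac{|u|}{\operatorname{Re}w\,\cos(\arg u)}\qquad\text{as }u\to\infty\text{ in }\mathbb H.\tag{6}$$

By Step 2, $e^{2d(w,p_n)}\sim|z_n|/(\operatorname{Re}w\,\cos\sigma)$. By Step 1, the ratio of consecutive terms tends to $\lambda$. Taking logarithms,

$$d(w,p_{n+1})-d(w,p_n)\to\tfrac12\log\lambda>0.\qquad\blacksquare$$

## 4. By-products

We continue to work in $\mathbb H$.

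### The companion results of [4]

Step 2 used nothing about the sequence $z_n$ except that it tends to $\infty$. Let $p_n$ and $p_n'$ be projections of any such sequence onto two curves landing at $\infty$ with limiting arguments $\sigma,\sigma'\in(-\frac\pi2,\frac\pi2)$. Then $p_n/|z_n|\to e^{i\sigma}$ and $p'_n/|z_n|\to e^{i\sigma'}$. Dilations are isometries, so

$$d(p_n,p_n')\to d(e^{i\sigma},e^{i\sigma'}).$$

This is [4, Theorem 4.4 and Corollary 4.5].

For the orbit itself, Step 1 shows that $\cos\alpha_n$ is bounded away from $0$ and that $\alpha_{n+1}-\alpha_n\to0$. Hence $\cos\alpha_{n+1}/\cos\alpha_n\to1$, and (6) gives

$$d(w,z_{n+1})-d(w,z_n)\to\tfrac12\log\lambda.$$

This contains [4, Corollary 1.2], which says that $d(w,z_n)$ is eventually strictly increasing.

### Curves without a limiting slope

Section 6 of [4] asks whether monotonicity, possibly non-strict, survives when the argument of the curve does not converge. It does for small oscillations, and it fails in general.

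**Proposition.** *Let $F,\lambda,z_n,w$ be as above. Let $p_n$ be a projection of $z_n$ onto a curve in $\mathbb H$ landing at $\infty$, and suppose that all limit points of the argument along the curve lie in a compact interval $I\subset(-\frac\pi2,\frac\pi2)$. Put $\kappa=\operatorname{length}(I)/\min_I\cos$. Then*

$$\liminf_{n\to\infty}\big(d(w,p_{n+1})-d(w,p_n)\big)\ge\tfrac12\log\lambda-\sqrt{6\kappa}-\tfrac12\kappa.$$

*In particular, $d(w,p_n)$ is eventually strictly increasing if $2\sqrt{6\kappa}+\kappa<\log\lambda$.*

*Proof.* Use the notation of Step 2. All limit points of $\varphi_n$ lie in $I$, so the last expression in (5) is still bounded. Hence $p_n\to\infty$, and all limit points of $\beta_n$ lie in $I$.

Since $(\log\rho)^2\le\rho+1/\rho-2$, inequality (5) gives $\limsup|\log\rho_n|\le\sqrt{6\kappa}$. Also,

$$\log\frac{\cos\beta_{n+1}}{\cos\beta_n}\le\frac{|\beta_{n+1}-\beta_n|}{\cos\beta_n}\le\kappa+o(1).$$

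The claim follows because, by (6) and Step 1,

$$2\big(d(w,p_{n+1})-d(w,p_n)\big)=\log\lambda+\log\frac{\rho_{n+1}}{\rho_n}-\log\frac{\cos\beta_{n+1}}{\cos\beta_n}+o(1).\qquad\blacksquare$$

**Example.** *For a curve that merely stays in a sector, $d(w,p_n)$ can strictly decrease infinitely often.*

We use a comb-shaped curve like those in [4, Section 3]. Take $F(u)=2u$, $z_n=2^ne^{i\pi/3}$ and $w=1$. Let the curve run along $[1,\infty)$, going out and back along each of the arcs

$$A_k=\{8^ke^{i\beta}:0\le\beta\le\pi/3\},\qquad k\ge0.$$

It lands at $\infty$, and its argument stays in $[0,\pi/3]$. Since $z_{3k}\in A_k$, we have $p_{3k}=z_{3k}$. For the next point $a=z_{3k+1}$, formula (3) gives:

- $S(a,b)\ge2$ for all $b\in[1,\infty)$;
- $S(a,b)\ge9/2$ for all $b\in A_j$ with $j\ne k$, since $|a|$ and $|b|$ then differ by a factor of at least $4$;
- $S(a,z_{3k})=2$;
- $S(a,8^ke^{i\pi/6})=10/\sqrt3-4<2$.

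So every projection $p_{3k+1}$ has the form $8^ke^{i\beta}$ with $0<\beta<\pi/3$. But $S(1,re^{i\beta})=(r+1/r)/\cos\beta-2$ is strictly increasing in $\beta\in[0,\frac\pi2)$. Therefore $d(1,p_{3k+1})<d(1,p_{3k})$ for every $k$.
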